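\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}

\title{A Triangular Recursion for Equivariant Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and R\"omer proved that an invariant filtration of graded ideals has a rational equivariant Hilbert series, and they described its denominator. We give a short proof of the whole theorem. Sorting monomials by their last column yields a finite triangular system of linear equations, and the diagonal of this system gives the factors of the denominator. The solution is a formula without cancellation. It provides sharper bounds on the denominator, and it shows directly that dimensions grow linearly and degrees grow exponentially along the filtration.
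\end{abstract}

\maketitle


\section{Introduction}

Fix a field $K$ and an integer $c \ge 1$, and let $K[X_n]$ be the polynomial ring in the entries of a generic $c \times n$ matrix. Many families of ideals $I_n \subset K[X_n]$, such as ideals of minors of a fixed size, are compatible with permutations of the columns, or at least with increasing maps of the column indices. These families are called invariant filtrations. They are finitely generated up to symmetry by work of Cohen \cite{C}, Aschenbrenner and Hillar \cite{AH}, and Hillar and Sullivant \cite{HS}.

Nagel and R\"omer \cite{NR} attached to an invariant filtration $\Ic = (I_n)_{n \in \N}$ of graded ideals its \emph{equivariant Hilbert series}
\[
H_{\Ic}(s,t) = \sum_{n \ge 0} H_{K[X_n]/I_n}(t) \, s^n,
\]
where $K[X_0]/I_0 = K$. Their main theorem \cite[Proposition 7.2]{NR} says that
\begin{equation}
\label{eq:form}
H_{\Ic}(s,t) = \frac{g(s,t)}{(1-t)^a \prod_{j=1}^b [(1-t)^{c_j} - s f_j(t)]},
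\end{equation}
where $a, b, c_j$ are non-negative integers, $c_j \le c$, $g \in \Z[s,t]$, $f_j \in \Z[t]$, and $f_j(1) > 0$. We regard these conditions as part of \eqref{eq:form}. From the shape of the denominator they deduced the asymptotic behavior of the dimension of $K[X_n]/I_n$ and of the degree of $I_n$.

The original proof is a long double induction, during which both the acting monoid and the number of columns needed to generate the filtration change. Krone, Leykin, and Snowden \cite{KLS}, inspired by \cite{SS}, found a much shorter proof of rationality for the truncations of an invariant ideal. It encodes monomials by words and then invokes the theory of regular languages. It does not establish the shape of the denominator (see also \cite[Section 3]{JLR}). Nagel \cite{N} extended the theorem to modules. He obtains rationality from regular languages and the denominator from a separate induction.

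The purpose of this note is to prove all of \eqref{eq:form} in one step. As usual, one may assume that $\Ic$ is generated by a monomial ideal $J$ of some $K[X_r]$. Suppose that the last column of a monomial is $u$. Then the monomial belongs to $\Ic$ if and only if its other columns form a monomial of the filtration generated by an ideal $J[u]$. The point is that $J[u]$ \emph{contains $J$ and lies in the same ring} $K[X_r]$ (see Lemma \ref{lem:key}). Only finitely many ideals arise by repeating this, and so their series satisfy a triangular linear system. Its diagonal entries are $1 - s\,h(t)$, where $h(t)$ is the Hilbert series of a quotient of a polynomial ring in $c$ variables. This gives \eqref{eq:form}. Besides standard facts on ordinary Hilbert series we use only Higman's Lemma, which the earlier proofs need as well. No result on automata or regular languages is required.

Several ideas are inherited. Splitting off a column, solving for a series that reappears, and measuring progress by the number $q$ of Theorem \ref{thm:monomial} all go back to \cite{NR}, and a related decomposition is used in \cite{N}. Monomials are treated as words in \cite{HS} and \cite{KLS}. In the terminology of formal languages, $J[u]$ describes the quotient by a letter \cite{B}. The triangularity is an analogue of the known fact that a language closed under inserting letters has a partially ordered minimal automaton (see, e.g., \cite[Section 2]{BHJ}). Our contribution is to run the recursion on the last column and inside one finite set of ideals of $K[X_r]$. Then rationality, the denominator, and the asymptotics all come from a single formula.

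Section \ref{sec:prelim} lists the classical facts we need. In Section \ref{sec:filt} we describe monomial filtrations by subwords. The recursion is set up and solved in Section \ref{sec:monomial}. Section \ref{sec:graded} contains the passage to graded ideals, which completes the proof of the main theorem (Theorem \ref{thm:main}), and the asymptotic results. The appendix compares our bounds with the supplementary estimates of \cite[Theorem 6.2]{NR}.


\section{Preliminaries}
\label{sec:prelim}

We write $\N = \{1,2,\ldots\}$, $\N_0 = \N \cup \{0\}$, and $[n] = \{1,\ldots,n\}$. Put $X_n = \{x_{k,j} \mid k \in [c],\ j \in [n]\}$ and $X = \bigcup_n X_n$. All variables have degree one. The Hilbert series of a graded module $E$ is $H_E(t) = \sum_j \dim_K [E]_j \, t^j$. Let $P$ be a polynomial ring over $K$ in $N$ variables. We use three classical results.

\smallskip
\emph{Hilbert's Theorem} (see \cite[Section 4.1]{BH}). If $E \ne 0$ is a finitely generated $\N_0$-graded $P$-module, then $H_E(t) = f(t)/(1-t)^{\dim E}$, where $\dim E \le N$, $f \in \Z[t]$, and $f(1) > 0$. For $E = P/I$, the number $f(1)$ is the degree of $I$, denoted $\deg I$.

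\smallskip
\emph{Macaulay's Theorem} (see \cite[Theorem 15.3]{E}). If $I \subset P$ is a graded ideal, then $P/I$ and $P/\ini(I)$ have the same Hilbert series, for any monomial order.

\smallskip
\emph{Higman's Lemma} \cite{H}, for the alphabet $\N_0^N$ with the componentwise order. Every infinite sequence of finite words over $\N_0^N$ has a term $(v_1,\ldots,v_m)$ and a later term $(w_1,\ldots,w_n)$ such that, for some strictly increasing map $\varphi \colon [m] \to [n]$, one has $v_j \le w_{\varphi(j)}$ for all $j \in [m]$.


\section{Invariant Filtrations and Subwords}
\label{sec:filt}

Fix $i \in \N_0$. Let $\Inc^i$ be the monoid of strictly increasing maps $\pi \colon \N \to \N$ that fix $1,\ldots,i$. It acts on $K[X]$ by $\pi(x_{k,j}) = x_{k,\pi(j)}$, and so do the symmetric groups $\Sym(n)$ and their union $\Sym(\infty)$. For $1 \le m \le n$, set $\Inc^i_{m,n} = \{\pi \in \Inc^i \mid \pi(m) \le n\}$.

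\begin{defn}
A sequence $\Ic = (I_n)_{n \in \N}$ of ideals $I_n \subset K[X_n]$ is an \emph{$\Inc^i$-invariant filtration} if $\Inc^i_{m,n}(I_m) \subset I_n$ for all $m \le n$. It is a \emph{$\Sym(\infty)$-invariant filtration} if $\Sym(n)(I_m) \subset I_n$ for all $m \le n$. An $\Inc^i$-invariant filtration \emph{stabilizes} if, for some $r \in \N$,
\begin{equation}
\label{eq:stable}
I_n = \la \Inc^i_{r,n}(I_r) \ra \quad \text{for all } n \ge r.
\end{equation}
The least such $r$ is denoted by $\ind^i(\Ic)$.
\end{defn}

Let $\Mc$ be the set of monomials of $S = K[y_1,\ldots,y_c]$. Reading a monomial of $K[X_n]$ column by column, we identify it with a \emph{word} $w = (w_1,\ldots,w_n) \in \Mc^n$ of length $n$. Thus the exponent of $y_k$ in the \emph{letter} $w_j$ is the exponent of $x_{k,j}$ in $w$. Appending a letter $u$ to $w$ gives a word $(w,u)$ of length $n+1$. By a \emph{subword} of $w$ we mean a word obtained by deleting letters in positions greater than $i$.

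For $v \in \Mc^m$ and $\pi \in \Inc^i_{m,n}$, the monomial $\pi(v)$ divides $w$ exactly when $v$ divides $(w_{\pi(1)},\ldots,w_{\pi(m)})$. Hence, if $J \subset K[X_m]$ is a monomial ideal and $n \ge m \ge i$, then every $w \in \Mc^n$ satisfies
\begin{equation}
\label{eq:member}
w \in \la \Inc^i_{m,n}(J) \ra \iff \text{some subword of $w$ of length $m$ is in $J$}.
\end{equation}

The next fact is known (see \cite{HS} and \cite[Section 5]{NR}). We derive it directly from Higman's Lemma.

\begin{lem}
\label{lem:stable}
Every $\Inc^i$-invariant filtration of monomial ideals stabilizes.
\end{lem}

\begin{proof}
Call a word $w \in I_n$ of length $n > i+1$ \emph{new} if none of its subwords of length $n-1$ is in $I_{n-1}$. Suppose there is an infinite sequence of new words of strictly increasing lengths. Replace each of them by the word over $\Mc^{i+1} \cong \N_0^{c(i+1)}$ with letters $(w_1,\ldots,w_i,w_j)$, $j = i+1,\ldots,n$, and apply Higman's Lemma. We obtain new words $v \in I_m$ and $w \in I_n$ with $m < n$ such that $v$ divides a subword $w'$ of $w$ of length $m$. So $w' \in I_m$. Delete from $w$ one letter that is not used in $w'$. By \eqref{eq:member} and invariance, the result is in $I_{n-1}$, a contradiction.

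Thus, some $r > i$ bounds the lengths of all new words. If $n \ge r$, any word in $I_n$ can be shortened, one letter at a time, to a subword of length $r$ in $I_r$. Now \eqref{eq:member} gives \eqref{eq:stable}.
\end{proof}


\section{Hilbert series of monomial filtrations}
\label{sec:monomial}

In this section we prove the following result.

\begin{thm}
\label{thm:monomial}
Let $\Ic$ be an $\Inc^i$-invariant filtration of monomial ideals, and let $r = \ind^i(\Ic)$. Let $e$ be the largest degree of a minimal generator of $I_r$, with $e = 0$ if $I_r = 0$, and let $q$ be the number of monomials of $K[X_r]$ of degree at most $e$ that are not in $I_r$. Then $H_{\Ic}(s,t)$ has the form \eqref{eq:form} with
\[
a = (r-1+q)c \quad \text{and} \quad b \le 2^q - 1.
\]
\end{thm}

The only property of $\Ic$ that we will use is \eqref{eq:stable}. If $i > r$, it remains true with $r$ in place of $i$, because both $\Inc^i$ and $\Inc^r$ act trivially on $K[X_r]$. So we assume $i \le r$.

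For a monomial ideal $J \subset K[X_r]$ and $n \ge r$, put $J_n = \la \Inc^i_{r,n}(J) \ra \subset K[X_n]$. For a letter $u \in \Mc$, let $J[u]$ be the monomial ideal of $K[X_r]$ whose set of monomials is
\[
\{ v \in \Mc^r \mid (v,u) \in J_{r+1} \}.
\]

\begin{lem}
\label{lem:key}
Let $J \subset K[X_r]$ be a monomial ideal, and let $u, u' \in \Mc$.
\begin{itemize}
\item[(a)] If $u$ divides $u'$, then $J \subset J[u] \subset J[u']$.
\item[(b)] If $J$ is generated in degrees at most $e$, then so is $J[u]$.
\item[(c)] If $w \in \Mc^n$ and $n \ge r$, then $(w,u) \in J_{n+1}$ if and only if $w \in J[u]_n$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $J_{r+1}$ is an ideal containing $J$. For (b), note that $J_{r+1}$ is generated in degrees at most $e$, and that $J[u]$ is generated by the words $v$ such that $(v,u_0)$ is a minimal generator of $J_{r+1}$ for some divisor $u_0$ of $u$.

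For (c) we use \eqref{eq:member}; all deletions take place in positions greater than $i$. The first condition says that one can reach a word in $J$ by deleting $n-r+1$ letters from $(w,u)$. The second says that one can do so by first deleting $n-r$ letters of $w$, which leaves a word $(v,u)$, and then deleting one more letter. These conditions are the same, since among any $n-r+1$ letters of $(w,u)$ at least $n-r$ belong to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Let $\Pc$ be the set of proper monomial ideals of $K[X_r]$ that contain $I_r$ and are generated in degrees at most $e$. Such an ideal is determined by the monomials of degree at most $e$ outside it, and these form a non-empty subset of a fixed set with $q$ elements. Hence $|\Pc| \le 2^q - 1$, and a chain in $\Pc$ has at most $q$ members. If $J \in \Pc$, then $J[u]$ is in $\Pc$ or is the unit ideal, by Lemma \ref{lem:key}(a) and (b). For $J \subset J'$ in $\Pc$, define
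\[
F_J = \sum_{n \ge r} H_{K[X_n]/J_n}(t) \, s^{n-r}
\quad \text{and} \quad
p_{J,J'} = \sum_{u \in \Mc,\ J[u] = J'} t^{\deg u},
\]
and write $h_J = p_{J,J}$.

By Lemma \ref{lem:key}(a), the letters $u$ with $J[u] \supset J'$ span an ideal $U$ of $S$, and those with $J[u] \supsetneq J'$ span an ideal $V \subset U$. So $p_{J,J'}$ is the Hilbert series of the $S$-module $U/V$. Hilbert's Theorem shows that $(1-t)^c p_{J,J'} \in \Z[t]$, and that
\begin{equation}
\label{eq:diagonal}
h_J = 0 \quad \text{or} \quad \frac{1}{1 - s h_J} = \frac{(1-t)^{c_J}}{(1-t)^{c_J} - s f_J(t)},
\end{equation}
where $0 \le c_J \le c$, $f_J \in \Z[t]$, and $f_J(1) > 0$.

Now count the words outside $J_{n+1}$ according to their last letter $u$. Lemma \ref{lem:key}(c) gives, for $n \ge r$,
\[
H_{K[X_{n+1}]/J_{n+1}}(t) = \sum_{u \in \Mc} t^{\deg u} \, H_{K[X_n]/J[u]_n}(t).
\]
A letter for which $J[u]$ is the unit ideal contributes zero. Multiplying by $s^{n+1-r}$ and summing over $n \ge r$, we obtain the triangular system
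\begin{equation}
\label{eq:system}
(1 - s h_J) \, F_J = H_{K[X_r]/J}(t) + s \sum_{J' \in \Pc,\ J' \supsetneq J} p_{J,J'} \, F_{J'} \qquad (J \in \Pc).
\end{equation}
Solve it by repeated substitution, starting from $J = I_r$. In view of \eqref{eq:stable}, the result is
\begin{equation}
\label{eq:formula}
\begin{split}
H_{\Ic}(s,t) = {} & \sum_{n=0}^{r-1} H_{K[X_n]/I_n}(t) \, s^n \\
& + \sum \frac{s^{r+k} \; p_{J^{(0)},J^{(1)}} \cdots p_{J^{(k-1)},J^{(k)}} \; H_{K[X_r]/J^{(k)}}(t)}{(1 - s h_{J^{(0)}}) \cdots (1 - s h_{J^{(k)}})},
\end{split}
\end{equation}
where the second sum runs over all chains $I_r = J^{(0)} \subsetneq \cdots \subsetneq J^{(k)}$ in $\Pc$ with $k \ge 0$.

Since $k \le q-1$, multiplication by $(1-t)^{(r-1+q)c}$ turns the first sum and each numerator into an element of $\Z[s,t]$. The members of a chain are distinct. Hence \eqref{eq:diagonal} shows that $H_{\Ic}(s,t)$ has the form \eqref{eq:form}, with one factor $(1-t)^{c_J} - s f_J(t)$ for each $J \in \Pc$ such that $h_J \ne 0$.
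\end{proof}

\begin{ex}
Let $c = r = 2$, $i = 0$, $I_1 = 0$, and $I_2 = J = \la x_{1,1} x_{2,2} \ra$. If $y_2$ does not divide $u$, then $J[u] = J$. Otherwise $J[u] = J' = \la x_{1,1}, x_{1,2} \ra$. Similarly, $J'[u] = J'$ unless $y_1$ divides $u$, in which case $J'[u]$ is the unit ideal. So $h_J = h_{J'} = 1/(1-t)$ and $p_{J,J'} = t/(1-t)^2$, and \eqref{eq:formula} reads
\begin{align*}
H_{\Ic}(s,t) & = 1 + \frac{s}{(1-t)^2} + \frac{s^2 (1+t)}{(1-t)^2 (1-t-s)} + \frac{s^3 t}{(1-t)^2 (1-t-s)^2} \\
& = 1 + \frac{s(1-s)}{(1-t-s)^2}.
\end{align*}
Here $I_n$ is an initial ideal of the ideal of $2$-minors of a generic $2 \times n$ matrix, and the result agrees with the computation in \cite[Section 7]{NR}.
\end{ex}


\section{Consequences for graded ideals}
\label{sec:graded}

The standard reduction to initial ideals now yields the theorem of Nagel and R\"omer.

\begin{thm}
\label{thm:main}
Let $\Ic$ be a filtration of graded ideals that is $\Inc^i$-invariant for some $i \ge 0$, or $\Sym(\infty)$-invariant. Then $H_{\Ic}(s,t)$ is a rational function of the form \eqref{eq:form}.
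\end{thm}

\begin{proof}
A strictly increasing map $[m] \to [n]$ extends to a permutation of $[n]$. Hence a $\Sym(\infty)$-invariant filtration is $\Inc^0$-invariant, and it suffices to treat the first case.

Order the variables first by column and then by row, and use the induced lexicographic order on each $K[X_n]$. Every $\pi \in \Inc^i$ preserves the order of the variables, and so $\ini(\pi(f)) = \pi(\ini(f))$ for each polynomial $f \ne 0$. Therefore $(\ini(I_n))_{n \in \N}$ is an $\Inc^i$-invariant filtration of monomial ideals. By Macaulay's Theorem it has the same series as $\Ic$, and Theorem \ref{thm:monomial} applies.
\end{proof}

In particular, the theorem covers the filtration $(I \cap K[X_n])_{n \in \N}$ of any graded ideal $I \subset K[X]$ that is invariant under $\Inc^i$ or $\Sym(\infty)$.

We turn to the second main result of \cite{NR}. When one derives it from \eqref{eq:form}, the difficulty is to control cancellation at $t = 1$. In \eqref{eq:formula} there is none. If some $I_n$ is the unit ideal, then so are all later ones, and we leave this trivial case aside.

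\begin{thm}
\label{thm:asymptotic}
Let $\Ic$ be as in Theorem \ref{thm:main}, and assume that every $I_n$ is a proper ideal. Then there are integers $A, B, M, L$ with $0 \le A \le c$, $M \ge 1$, and $L \ge 0$ such that
\[
\dim K[X_n]/I_n = An + B \quad \text{for all } n \gg 0,
\]
and $\deg I_n / (M^n n^L)$ converges to a positive rational number as $n \to \infty$.
\end{thm}

\begin{proof}
As above, we may assume that $\Ic$ is an $\Inc^i$-invariant filtration of monomial ideals. Say that a rational function has \emph{order} $D$ and \emph{leading coefficient} $\mu \ne 0$ if it is asymptotic to $\mu (1-t)^{-D}$ as $t \to 1$. By Hilbert's Theorem, the leading coefficient of a non-zero Hilbert series is a positive integer. So leading terms never cancel in a sum of products of Hilbert series.

Let $n \ge r+q$. By \eqref{eq:formula}, $H_{K[X_n]/I_n}(t)$ is a sum over chains, where a chain contributes
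\[
p(t) \sum_{n_0 + \cdots + n_k = n-r-k} h_0^{n_0} \cdots h_k^{n_k}.
\]
Here $h_l = h_{J^{(l)}}$, and $p(t)$ is a product of Hilbert series that does not depend on $n$. Discard the chains for which $p = 0$ or all $h_l = 0$, since they contribute zero. At least one chain remains because $I_n$ is proper.

Fix a remaining chain. Let $A$ be the largest order of a non-zero $h_l$, so that $0 \le A \le c$, and let $\mu_1,\ldots,\mu_m$ be the leading coefficients of those $h_l$ that have order $A$. The order of the contribution is $A(n-r-k)$ plus the order of $p$. Write it as $An + B$. The leading coefficient of the contribution is that of $p$ times the coefficient of $s^{n-r-k}$ in $\prod_{j=1}^m (1 - \mu_j s)^{-1}$. Suppose that $M = \max_j \mu_j$ occurs $L+1$ times among the $\mu_j$. By partial fractions, the latter coefficient is asymptotic to
\[
\frac{n^L M^{n-r-k}}{L!} \prod_{\mu_j < M} \frac{M}{M - \mu_j}
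\]
as $n \to \infty$. So the leading coefficient of the contribution is asymptotic to $C M^n n^L$ for some positive rational number $C$.

The order and the leading coefficient of the whole sum are $\dim K[X_n]/I_n$ and $\deg I_n$. Hence the assertion holds for the lexicographically largest quadruple $(A,B,M,L)$ that comes from a remaining chain. The limit is the sum of the numbers $C$ over the chains with this quadruple.
\end{proof}


\appendix
\section{The numerical estimates}

We keep the notation of Theorem \ref{thm:monomial}. Let $d$ be the largest exponent of a variable $x_{k,i+1}$, $k \in [c]$, in a minimal generator of $I_r$. For monomial filtrations, \cite[Theorem 6.2]{NR} supplements \eqref{eq:form} with the estimates
\begin{equation}
\label{eq:estimates}
a \le (r-1+2q)c, \qquad b \le \frac{(d+1)^{qc} - 1}{(d+1)^c - 1}, \qquad \deg g(s,1) \le r+q.
\end{equation}
The fraction \eqref{eq:form} is not required to be in lowest terms, and the bound on $b$ is defined only for $d \ge 1$.

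\begin{cor}
\label{cor:estimates}
There is a representation \eqref{eq:form} that satisfies the first and the third estimate in \eqref{eq:estimates}, and also the second whenever it is defined.
\end{cor}

\begin{proof}
Start with the representation in Theorem \ref{thm:monomial}. If $d \ge 1$, then
\[
b \le 2^q - 1 \le \sum_{l=0}^{q-1} (d+1)^{lc},
\]
which is the second estimate. If $q = 0$, then $b = 0$ and only the first sum occurs in \eqref{eq:formula}, so $g$ has degree less than $r$ in $s$. If $q \ge 1$, multiply numerator and denominator by $1-t$. Afterwards $a = (r-1+q)c + 1 \le (r-1+2q)c$ and $g(s,1) = 0$.
\end{proof}

For $q \ge 1$, this meets the third estimate in a trivial way. The following example shows that this is unavoidable: the estimate becomes false if one demands $g(s,1) \ne 0$. It also shows that the second estimate cannot be extended to $d = 0$ by its limiting value $q$.

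\begin{ex}
Let $i = 1$, $r \in \{2,3\}$, and $c = m^2$. Divide $[c]$ into blocks $B_1,\ldots,B_m$ of size $m$. Let $I_n$ be generated by the monomials
\[
x_{k,1}^2, \qquad x_{k,1} x_{k,j}, \qquad x_{k,j} x_{l,j},
\]
where $k \in [c]$, $r \le j \le n$, and $l$ runs through the block of $k$, including $l = k$. This filtration is $\Inc^1$-invariant with $\ind^1(\Ic) = r$, and $q \le \binom{3m^2+2}{2}$.

Consider a word outside $I_n$. Its first letter is squarefree. Let $T$ be the set of indices $k$ such that $y_k$ does not divide this letter. The letters in positions $j \ge r$ can be chosen independently, and each is counted by
\[
h_T(t) = \prod_{\nu=1}^m \bigl(1 + |T \cap B_\nu| \, t\bigr).
\]
Setting $G = \sum_{T \subset [c]} t^{c-|T|}/(1 - s h_T(t))$, we get
\[
H_{\Ic}(s,t) = \begin{cases}
1 + sG & \text{if } r = 2, \\
1 + s(1+t)^c + s^2 (1-t)^{-c} G & \text{if } r = 3.
\end{cases}
\]
There are $\binom{2m}{m}$ distinct polynomials $h_T$, and each gives a pole of $H_{\Ic}$ as a function of $s$ over $\Q(t)$. Thus, for large $m$, every representation \eqref{eq:form} has $b \ge \binom{2m}{m} > r+q$.

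If $r = 3$, then $d = 0$ and $b > q$. If $r = 2$, we may substitute $t = 1$ in $H_{\Ic}$. As $s \to \infty$, the function $H_{\Ic}(s,1)$ tends to $1 - \sum_T 1/h_T(1)$, which is negative because $h_{\emptyset} = 1$. Hence $g(s,1)$ is zero if $a > 0$, and it has degree $b > r+q$ if $a = 0$.
\end{ex}


\end{document}
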